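\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\RR}{\mathbb R_+}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathcal R}
\newcommand{\Sp}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\Lv}{\mathcal L_v}
\newcommand{\cin}[1]{c^{#1}_{\rm in}}
\newcommand{\cout}[1]{c^{#1}_{\rm out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dist}{\operatorname{dist}}

\title[Large deviations for reaction networks]{A short proof of the large deviation principle for mass action reaction networks}
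\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sample path Large Deviation Principle (LDP) of Agazzi, Dembo and Eckmann for stochastic chemical reaction networks. The LDP is deduced from the one for unit rate Poisson processes by a deterministic argument. Vanishing rates are handled by following the mass action flow for a short time, which costs nothing. The proof allows a weaker condition at the boundary, one that holds for every network when the initial state is positive. We also reprove the Lyapunov estimate that makes the LDP applicable to asiphonic strongly endotactic networks, using only Farkas' lemma and one orthogonal projection.
\end{abstract}

\maketitle

\section{Introduction}

The molecule counts in a well-stirred reactor of volume $v$ are commonly modeled by a Markov chain with one jump for each chemical reaction. For large $v$ the concentrations stay close to the solution of a polynomial differential equation \cite{EK}, and a Large Deviation Principle (LDP) gives the exponential cost of following any other path. The classical theory \cite{SW95} requires jump rates whose logarithms are bounded and Lipschitz. Mass action rates are monomials, so this requirement fails both at the boundary of the orthant and at infinity.

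Agazzi, Dembo and Eckmann \cite{ADE} proved the LDP under a Lyapunov condition and an accessibility condition, and verified both for a class of networks defined by their geometry. They treat the boundary by embedding the network in a mean-field particle system, to which the LDP of Dupuis, Ramanan and Wu \cite{DRW} applies. They obtain the Lyapunov estimate from the toric jets of \cite{GMS}, one face of the orthant at a time. Both parts have since been revisited. Agazzi, Andreis, Patterson and Renger \cite{AAPR} gave a direct proof of the LDP, for much more general rates, which builds on \cite{SW05} and estimates the probability of prescribed sequences of jumps away from the boundary. Anderson, Cappelletti, Kim and Nguyen \cite{ACKN} recovered the Lyapunov estimate from their theory of tiers.

This paper gives shorter proofs of both results, namely Theorem~1.6 and Proposition~1.12 of \cite{ADE}. The only large deviation result we assume is the LDP for Poisson processes of constant rate, and no statement from the papers just discussed is used in the proofs.

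\subsection{Stochastic mass action kinetics and its LDP}

A network consists of species $\Sp=\{1,\dots,d\}$ and a set $\R$ of $m$ reactions. Reaction $r$ has input $\cin r\in\mathbb N_0^d$, output $\cout r\in\mathbb N_0^d$, jump vector $c^r:=\cout r-\cin r$ and rate constant $k_r>0$. We write $\|\cdot\|$ for the $\ell_1$-norm, $\|\cdot\|_\infty$ for the corresponding uniform norm on paths, and $\kappa:=\max_r\|\cin r\|$. Inequalities between vectors are meant in every coordinate.

For $v\ge1$, the concentrations $X^v_t\in(v^{-1}\mathbb N_0)^d$ form the Markov chain with generator
\begin{equation}\label{e:gen}
\Lv f(x):=v\sum_{r\in\R}\Lambda_r^{(v)}(x)\big[f(x+v^{-1}c^r)-f(x)\big],\qquad
\Lambda_r^{(v)}(x):=k_r\prod_{i=1}^d\ \prod_{0\le j<(\cin r)_i}\Big(x_i-\frac jv\Big).
\end{equation}
We call $r$ \emph{enabled} at $x$ if $vx\ge\cin r$. Otherwise $\Lambda_r^{(v)}(x)=0$, and the term is omitted. The limiting rates and the mass action equation are
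\begin{equation}\label{e:ode}
\lambda_r(x):=k_r\prod_{i=1}^d x_i^{(\cin r)_i},\qquad
\zeta'=\sum_{r\in\R}\lambda_r(\zeta)\,c^r .
\end{equation}
For each $\rho$ there is a constant $C_\rho$ such that, at all lattice points with $\|x\|\le\rho$,
\begin{equation}\label{e:rates}
0\le\Lambda_r^{(v)}(x)\le\lambda_r(x)\le\Lambda_r^{(v)}(x)+C_\rho/v .
\end{equation}
The hypotheses of \cite{ADE} are as follows.

\begin{assumption}\label{a:1}\leavevmode
\begin{enumerate}[\rm(a)]
\item There are a continuous $U:\RR^d\to(0,\infty)$ with compact level sets, a constant $b$ and a non-decreasing $v':\RR\to\RR$, such that the $v$-th power of $U$ satisfies
\begin{equation}\label{e:drift}
\Lv U^v(x)\le e^{bv}\qquad\text{for } x\in(v^{-1}\mathbb N_0)^d,\ v>v'(\|x\|).
\end{equation}
\item Some state with all coordinates positive is accessible from $0$.
\end{enumerate}
\end{assumption}

\begin{definition}
A non-empty set $\PP\subseteq\Sp$ is a \emph{siphon} if no reaction has an output species in $\PP$ without having an input species in $\PP$.
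\end{definition}

Started at $0$, the chain never produces a species belonging to a siphon. Hence Assumption~\ref{a:1}(b) rules out siphons, and in particular it implies, for every $x_0\in\RR^d$, that
\begin{equation}\label{e:nosiphon}
\text{the set }\{i:(x_0)_i=0\}\text{ contains no siphon.}
\end{equation}

To define the rate function, set $\ell(p):=p\log p-p+1$ for $p\ge0$. Let $h(q|\lambda):=\lambda\,\ell(q/\lambda)$ for $\lambda>0$, with $h(0|0):=0$ and $h(q|0):=\infty$ for $q>0$. For $\lambda\in\RR^m$ and $\xi\in\Rr^d$ let
\begin{equation}\label{e:L}
\begin{split}
L(\lambda,\xi)&:=\inf\Big\{\sum_r h(q_r|\lambda_r):q\in\RR^m,\ \sum_rq_rc^r=\xi\Big\}\\
&\phantom{:}=\sup_{\theta\in\Rr^d}\Big\{\ip\theta\xi-\sum_r\lambda_r\big(e^{\ip\theta{c^r}}-1\big)\Big\}.
\end{split}
\end{equation}
The two expressions agree because the first is a closed convex function of $\xi$ whose Legendre transform is the sum appearing in the second. Fix $T>0$, and give the space $D_{0,T}(\RR^d)$ of c\`adl\`ag paths the uniform topology. Put
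\[
I_{x_0,T}(z):=\int_0^TL\big(\lambda(z(t)),z'(t)\big)\dd t
\]
if $z$ is absolutely continuous with $z(0)=x_0$, and $I_{x_0,T}(z):=\infty$ otherwise.

\begin{theorem}\label{t:ldp}
Let $X_0^v=x_0^v\to x_0\in\RR^d$. Suppose that Assumption~\ref{a:1} holds, or more generally that Assumption~\ref{a:1}{\rm(a)} and \eqref{e:nosiphon} hold. Then $I_{x_0,T}$ has compact level sets, and for every closed $F$ and open $G$ in $D_{0,T}(\RR^d)$,
\begin{align}
\limsup_{v\to\infty}\frac1v\log\Pb[X^v\in F]&\le-\inf_F I_{x_0,T},\label{e:ub}\\
\liminf_{v\to\infty}\frac1v\log\Pb[X^v\in G]&\ge-\inf_G I_{x_0,T}.\label{e:lb}
\end{align}
\end{theorem}

\begin{remark}
For fixed $v$ the chain may explode, even for the networks of Section~\ref{s:ase} (see \cite[Section~3]{ACKN}). Our proof applies whatever path is assigned to $X^v$ when it explodes by time $T$. If an event in the theorem is not measurable, then \eqref{e:ub} holds for its outer probability and \eqref{e:lb} for its inner probability.
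\end{remark}

\begin{remark}
Condition \eqref{e:nosiphon} holds for every network when $x_0>0$. It cannot simply be dropped from the lower bound. For $A\rightleftharpoons2A$ with $x_0^v=0$ the chain never moves, although the path $z(t)=t$ has finite rate.
\end{remark}

We prove Theorem~\ref{t:ldp} in Section~\ref{s:ldp}, by viewing $X^v$ as the solution of an equation driven by Poisson processes. Limits of solutions are solutions, which gives the upper bound. Solutions are stable at Lipschitz drivers, which gives the lower bound at the paths these drivers produce. The boundary matters only in showing that there are enough such paths.

Several ingredients have precedents. Barbet, MacLaurin and Silverstein \cite{BMS} derive an LDP from the same time change, for sets of paths on which the rates are bounded away from zero. Proving a lower bound on a dense set of well-posed controls is standard in the weak convergence method \cite{BD}. Shrinking a path towards the interior and truncating its flux are used by Pardoux and Samegni-Kepgnou \cite{PS}. The monotonicity and scaling of mass action rates are exploited by Patterson and Renger \cite{PR}, for random initial data. The flow \eqref{e:ode} is used to leave the boundary in \cite{DRW,ADE}, where a polynomial lower bound on it is required. In the combination below, positivity of the flow is enough. No change of measure is made, and no probability or cost of escaping the boundary has to be estimated.

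\subsection{Stability from the geometry of the network}\label{s:ase}

For $w\in\Rr^d$, let $\R_w$ be the set of reactions $r$ that maximize $\ip w{\cin r}$.

\begin{definition}[\cite{GMS}, in the form used in \cite{ADE}]\label{d:endo}
A network is \emph{strongly endotactic} if, for every $w\ne0$, we have $\ip w{c^r}\le0$ for all $r\in\R_w$, with strict inequality for at least one of them. It is \emph{asiphonic strongly endotactic} (ASE) if in addition it has no siphon.
\end{definition}

\begin{proposition}\label{p:lyap}
Every ASE network satisfies Assumption~\ref{a:1}{\rm(a)}, with $v'(\rho)=(1+\rho)^\kappa$ and
\begin{equation}\label{e:U}
U(x):=d+1+\sum_{i=1}^dx_i(\log x_i-1)\ \ge1 .
\end{equation}
Consequently, the LDP of Theorem~\ref{t:ldp} holds for such a network, for all rate constants and all $x_0\in\RR^d$.
\end{proposition}

The proof is in Section~\ref{s:lyap}. Arguing by contradiction along a divergent sequence, and finding a dominant reaction there, is the strategy of \cite{GMS,ADE,ACKN}. In particular, Lemma~\ref{l:geom}(b) is essentially one direction of the tier characterization in \cite{ACKN}. The saving comes from Lemma~\ref{l:geom}(a), which bounds all the other reactions at once, so that no hierarchy of scales is needed.

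In \cite{ADE} the LDP is then applied to exit times, by adapting the Wentzell--Freidlin theory. We do not revisit that application.

\section{Proof of Theorem~\ref{t:ldp}}\label{s:ldp}

Write $I:=I_{x_0,T}$ and $\sigma_\rho:=\inf\{t:\|X^v_t\|>\rho\}$. The chain has finitely many states in each ball, so it cannot explode before $\sigma_\rho$. We begin with the usual Lyapunov estimate (compare \cite[Lemma~2.1]{ADE}), which is our only use of Assumption~\ref{a:1}(a).

\begin{lemma}\label{l:confine}
For every $a<\infty$ there is $\rho>\|x_0\|$ such that
\[
\limsup_{v\to\infty}v^{-1}\log\Pb[\sigma_\rho\le T]\le-a .
\]
\end{lemma}

\begin{proof}
Let $\rho>\|x_0\|$ and $U_\rho:=\inf\{U(x):\|x\|>\rho\}$. For large $v$, Dynkin's formula for the chain stopped at $\sigma_\rho$ and \eqref{e:drift} give
\[
(U_\rho)^v\;\Pb[\sigma_\rho\le T]\le\mathbb E\big[U^v(X^v_{T\wedge\sigma_\rho})\big]\le U^v(x_0^v)+Te^{bv}.
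\]
The upper limit is thus at most $\max\{\log U(x_0),b\}-\log U_\rho$, and $U_\rho\to\infty$ as $\rho\to\infty$.
\end{proof}

We use two textbook facts. Let $(Y_r)_{r\in\R}$ be independent unit rate Poisson processes, and set $Y^v_r(s):=v^{-1}Y_r(vs)$. First, by the random time change representation \cite[Chapter~6, Theorem~4.1]{EK}, we may construct the chain, up to explosion, as the solution of
\begin{equation}\label{e:tc}
X^v_t=x_0^v+\sum_rc^r\,Y_r^v\Big(\int_0^t\Lambda_r^{(v)}(X^v_s)\dd s\Big).
\end{equation}
Second, by Mogulskii's theorem (\cite{Mog}; see also \cite[Theorem~5.1.2 and Exercise~5.2.12]{DZ}), for each $S>0$ the processes $Y^v$ satisfy the LDP with speed $v$ in $D_{0,S}(\Rr^m)$ with the uniform norm. The rate function is
\[
J_S(y):=\sum_r\int_0^S\ell(y_r'(s))\dd s
\]
for absolutely continuous non-decreasing $y$ with $y(0)=0$, and $J_S(y):=\infty$ otherwise. Its level sets are compact.

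Given a radius $\rho>0$, we always take $S:=T\max_r\max_{\|x\|\le\rho}\lambda_r(x)$. We also allow $v=\infty$, with $\Lambda^{(\infty)}_r:=\lambda_r$ and $x_0^\infty:=x_0$. Let $z\in D_{0,T}(\RR^d)$ satisfy $\|z\|_\infty\le\rho$, and let it be lattice valued if $v<\infty$. We say that $y\in D_{0,S}(\Rr^m)$ \emph{drives $z$ at volume $v$} if for all $t\le T$,
\begin{equation}\label{e:drive}
z(t)=x_0^v+\sum_rc^r\,y_r(\tau_r(t)),\qquad\tau_r(t):=\int_0^t\Lambda_r^{(v)}(z(s))\dd s .
\end{equation}
By \eqref{e:rates}, the \emph{clocks} $\tau_r$ are $(S/T)$-Lipschitz and take values in $[0,S]$. By \eqref{e:tc}, $Y^v$ drives $X^v$ at volume $v$ on the event $\{\sigma_\rho>T\}$.

A \emph{flux} for a path $z$ is an integrable Borel function $q:[0,T]\to\RR^m$ such that $z(t)=x_0+\sum_rc^r\int_0^tq_r$ for all $t$. Its \emph{cost} is
\[
\mathcal A(z,q):=\sum_r\int_0^Th\big(q_r(t)\,|\,\lambda_r(z(t))\big)\dd t\ \ge\ I(z).
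\]
If $I(z)<\infty$, then some flux has cost exactly $I(z)$. Indeed, when the infimum in \eqref{e:L} is finite, it is attained at a unique point, because $h(\cdot|\lambda)$ is lower semicontinuous, superlinear and strictly convex on its domain. This minimizer is a Borel function of $(\lambda,\xi)$, since its graph is Borel. Evaluated at $(\lambda(z(t)),z'(t))$, it is integrable in $t$ because $q\le h(q|\lambda)+(e-1)\lambda$.

The next lemma identifies $I$ with the least value of $J_S$ over drivers.

\begin{lemma}\label{l:dict}
Let $z$ be continuous with $\|z\|_\infty\le\rho$.
\begin{enumerate}[\rm(a)]
\item If $y$ drives $z$ at volume $\infty$, then $I(z)\le J_S(y)$.
\item If $q$ is a flux for $z$ of finite cost, then $z$ is driven at volume $\infty$ by some $y$ with $J_S(y)=\mathcal A(z,q)$. If $q\le M\lambda(z)$ for a constant $M$, then $y$ can be taken Lipschitz.
\end{enumerate}
\end{lemma}

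\begin{proof}
Each clock $\tau_r$ is $C^1$ and non-decreasing, so for Borel $f\ge0$,
\begin{equation}\label{e:cov}
\int_0^{\tau_r(t)}f(s)\dd s=\int_0^tf(\tau_r(s))\,\lambda_r(z(s))\dd s .
\end{equation}

(a) We may assume $J_S(y)<\infty$. Fix a non-negative Borel version of $y'$. By \eqref{e:cov} with $f=y_r'$, the functions $q_r:=y_r'(\tau_r)\lambda_r(z)$ form a flux for $z$. By \eqref{e:cov} with $f=\ell(y_r')$, its cost is $\sum_r\int_0^{\tau_r(T)}\ell(y_r')\le J_S(y)$.

(b) The clock $\tau_r$ is strictly increasing on the relatively open set $O_r:=\{t:\lambda_r(z(t))>0\}$. We can therefore define a Borel function $f_r$ on $[0,S]$ by
\[
f_r(\tau_r(t)):=q_r(t)/\lambda_r(z(t))\quad\text{for }t\in O_r,\qquad f_r:=1\quad\text{off }\tau_r(O_r).
\]
Finite cost forces $q_r=0$ a.e.\ off $O_r$, so $q_r=f_r(\tau_r)\lambda_r(z)$ a.e. Set $y_r(s):=\int_0^sf_r$. Then \eqref{e:cov} gives $y_r(\tau_r(t))=\int_0^tq_r$, so $y$ drives $z$. Since $\ell(1)=0$, it also gives $J_S(y)=\mathcal A(z,q)$. Finally, $q\le M\lambda(z)$ implies $f_r\le\max\{M,1\}$.
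\end{proof}

The upper bound and the compactness of level sets both rest on the following closure property.

\begin{lemma}\label{l:closed}
Let $a\in[0,\infty)$, and let $v_n\in[1,\infty]$ tend to $\infty$. Suppose that $\|z^n\|_\infty\le\rho$, that $y^n$ drives $z^n$ at volume $v_n$, and that $\dist(y^n,\{J_S\le a\})\to0$. Then a subsequence of $z^n$ converges uniformly to a path $z$ with $I(z)\le a$.
\end{lemma}

\begin{proof}
Along a subsequence, $y^n\to y$ uniformly with $J_S(y)\le a$, and by the Arzel\`a--Ascoli theorem the clocks $\tau_r^n$ converge uniformly to some $\tau_r$. As $y$ is uniformly continuous, \eqref{e:drive} shows that $z^n$ converges uniformly to the continuous path $z:=x_0+\sum_rc^ry_r(\tau_r)$. By \eqref{e:rates}, $\Lambda_r^{(v_n)}(z^n)\to\lambda_r(z)$ uniformly, whence $\tau_r(t)=\int_0^t\lambda_r(z)$. Thus $y$ drives $z$ at volume $\infty$, and Lemma~\ref{l:dict}(a) applies.
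\end{proof}

We turn to the boundary. The next two lemmas contain the only use of \eqref{e:nosiphon}.

\begin{lemma}\label{l:flow}
For some $t_0>0$, the solution of \eqref{e:ode} with $\zeta(0)=x_0$ exists on $[0,t_0)$ and satisfies $\zeta(t)>0$ for $0<t<t_0$.
\end{lemma}

\begin{proof}
Solve \eqref{e:ode} locally with the rates evaluated at the positive part of $\zeta$. When $\zeta_i\le0$, every reaction with $c_i^r<0$ has rate zero, so $\zeta_i'\ge0$. Hence $\zeta$ stays in $\RR^d$ and solves \eqref{e:ode} on some interval $[0,t_0)$. Decrease $t_0$ so that the positive coordinates of $x_0$ remain positive there.

Suppose that $\PP:=\{i:\zeta_i(t)=0\}$ is non-empty for some $t\in(0,t_0)$. The reactions with $\lambda_r(\zeta(t))>0$ are exactly those with no input in $\PP$. For $i\in\PP$ the function $\zeta_i$ has a minimum at $t$, so
\[
0=\zeta_i'(t)=\sum_{r\text{ with no input in }\PP}\lambda_r(\zeta(t))\,(\cout r)_i .
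\]
None of these reactions therefore has an output in $\PP$. So $\PP$ is a siphon contained in $\{i:(x_0)_i=0\}$, contrary to \eqref{e:nosiphon}.
\end{proof}

\begin{lemma}\label{l:approx}
If $I(z)<\infty$, then there are paths $z^n\to z$ in $D_{0,T}(\RR^d)$, with fluxes $q^n$, such that $q^n\le M_n\lambda(z^n)$ for some constants $M_n$ and $\limsup_n\mathcal A(z^n,q^n)\le I(z)$.
\end{lemma}

\begin{proof}
Let $q$ be a flux for $z$ of cost $I(z)$. For $n\ge2$ put $\alpha_n:=1-1/n$. By Lemma~\ref{l:flow} and the continuity of $\zeta$, we can choose $0<s_n<\min\{1/n,t_0,T\}$ with $\zeta(s_n)>\alpha_nx_0$. Given a truncation level $N_n\ge n$, define
\[
\hat q^n_r:=\alpha_n\min\{q_r,N_n\},\qquad
\hat z^n(t):=\zeta(s_n)+\sum_rc^r\int_0^t\hat q_r^n\qquad(t\le T).
\]
For fixed $n$, as $N_n\to\infty$ the difference $\hat z^n-\alpha_nz$ converges uniformly to the positive vector $\zeta(s_n)-\alpha_nx_0$. Fix $N_n$ so large that
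\begin{equation}\label{e:above}
\hat z^n>\alpha_nz\ge0\quad\text{on }[0,T].
\end{equation}
Then $\lambda_r(\hat z^n)$ is continuous and positive, so $\hat q_r^n/\lambda_r(\hat z^n)$ is bounded for each $n$. As $n\to\infty$, we have $\hat q^n\to q$ pointwise and $\hat q^n\le q$, so $\hat z^n\to z$ uniformly.

Since $\lambda_r$ is a monomial of degree at most $\kappa$, \eqref{e:above} gives $\lambda_r(\hat z^n)\ge\alpha_n^\kappa\lambda_r(z)$. Together with $\hat q^n_r\le q_r$, this yields, for a.e.\ $t$,
\[
h\big(\hat q_r^n\,|\,\lambda_r(\hat z^n)\big)\le
\lambda_r(\hat z^n)-\hat q_r^n+\hat q_r^n\log\frac{q_r}{\lambda_r(z)}+\kappa\,\hat q^n_r\log\frac1{\alpha_n},
\]
where the third term is read as zero when $q_r=0$. The function $q_r\log(q_r/\lambda_r(z))$ is integrable, being equal to $h(q_r|\lambda_r(z))-\lambda_r(z)+q_r$. By dominated convergence, the integral of the right side over $[0,T]$ tends to $\int_0^Th(q_r|\lambda_r(z))$.

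Finally, let $(z^n,q^n)$ equal $(\zeta,\lambda(\zeta))$ on $[0,s_n]$, and $(\hat z^n,\hat q^n)(\cdot-s_n)$ on $(s_n,T]$. Then $q^n$ is a flux for $z^n$, bounded by a multiple of $\lambda(z^n)$. The first piece costs nothing and $h\ge0$, so $\limsup_n\mathcal A(z^n,q^n)\le I(z)$. As $s_n\to0$ and $z$ is uniformly continuous, $z^n\to z$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ldp}]
\emph{Upper bound.} We may assume $\inf_FI>0$. Let $0\le a<\inf_FI$ and take $\rho$ from Lemma~\ref{l:confine}. There is $\delta>0$ such that for all large $v$,
\[
\{X^v\in F,\ \sigma_\rho>T\}\subseteq\big\{\dist(Y^v,\{J_S\le a\})\ge\delta\big\}.
\]
Otherwise, there would be volumes $v_n\to\infty$ and realizations $z^n\in F$, $y^n$ of $X^{v_n}$, $Y^{v_n}$ satisfying the hypotheses of Lemma~\ref{l:closed}. The resulting limit would be a point of $F$ with $I\le a$, which is impossible.

The event on the right says that $Y^v$ lies in a closed set on which $J_S>a$. By the Poisson LDP and Lemma~\ref{l:confine}, the left side of \eqref{e:ub} is at most $-a$. Now let $a\uparrow\inf_FI$.

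\smallskip
\emph{Lower bound.} By Lemma~\ref{l:approx}, it suffices to show that the left side of \eqref{e:lb} is at least $-\mathcal A(z,q)$ whenever $z\in G$ has a flux $q\le M\lambda(z)$. Set $\rho:=\|z\|_\infty+1$. By Lemma~\ref{l:dict}(b), $z$ is driven at volume $\infty$ by a Lipschitz $y$ with $J_S(y)=\mathcal A(z,q)$. Choose $\varepsilon\in(0,1)$ so that $G$ contains all paths within distance $\varepsilon$ of $z$.

Suppose that $\|Y^v-y\|_\infty<\delta$ on $[0,S]$. For $t\le T\wedge\sigma_\rho$ the clocks in \eqref{e:tc} are at most $S$. Subtract \eqref{e:drive} from \eqref{e:tc}, and use \eqref{e:rates}, the Lipschitz continuity of $y$, and that of $\lambda$ on $\{\|x\|\le\rho\}$. For such $t$ we get
\[
\|X^v_t-z(t)\|\le\|x_0^v-x_0\|+C(\delta+v^{-1})+C\int_0^t\|X^v_s-z(s)\|\dd s,
\]
with $C$ independent of $\delta$ and $v$. By Gronwall's inequality, if $\delta$ is fixed small enough, then for all large $v$ we have $\|X_t^v-z(t)\|\le\varepsilon$ on $[0,T\wedge\sigma_\rho]$. In particular $\|X^v_{T\wedge\sigma_\rho}\|<\rho$, so $\sigma_\rho>T$ and $X^v\in G$. The Poisson LDP now gives
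\[
\liminf_{v\to\infty}\frac1v\log\Pb[X^v\in G]\ge
\liminf_{v\to\infty}\frac1v\log\Pb\big[\|Y^v-y\|_\infty<\delta\big]\ge-J_S(y)=-\mathcal A(z,q).
\]

\smallskip
\emph{Level sets.} Given $a\in[0,\infty)$, take $\rho$ from Lemma~\ref{l:confine} for $a+1$. Applying \eqref{e:lb} to the open set $\{\|z\|_\infty>\rho\}$ shows that $I\ge a+1$ there. So every $z$ with $I(z)\le a$ has $\|z\|_\infty\le\rho$, and by Lemma~\ref{l:dict}(b) it has a driver in $\{J_S\le a\}$. Lemma~\ref{l:closed} with $v_n\equiv\infty$ shows that $\{I\le a\}$ is compact.
\end{proof}

\section{Stability of ASE networks}\label{s:lyap}

\subsection{Two consequences of strong endotacticity}

For $u\in\Rr^d$ define the \emph{gap} of reaction $r$ by
\[
g_r(u):=\max_{r'\in\R}\ip u{\cin{r'}-\cin r}\ \ge0 .
\]
It is Lipschitz in $u$, and $\R_u=\{r:g_r(u)=0\}$. At the point $x$ with $u=\log x$, the monomial of reaction $r$ is $e^{-g_r(u)}$ times the largest one, and $\ip u{c^r}$ is the derivative of $U$ in the direction $c^r$. The following lemma thus says that only slow reactions can increase $U$ much, while far from the origin some fast reaction decreases it steeply.

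\begin{lemma}\label{l:geom}
Let the network be strongly endotactic.
\begin{enumerate}[\rm(a)]
\item There is $K\ge1$ such that $\ip u{c^r}\le Kg_r(u)$ for all $u\in\Rr^d$ and $r\in\R$.
\item If $\|u_n\|\to\infty$, then there are a reaction $r_*$ and a subsequence along which $g_{r_*}(u_n)$ is bounded and $\ip{u_n}{c^{r_*}}\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Definition~\ref{d:endo}, every $w$ with $\ip w{\cin{r'}-\cin r}\le0$ for all $r'$ satisfies $\ip w{c^r}\le0$. By Farkas' lemma, $c^r=\sum_{r'}\beta_{rr'}(\cin{r'}-\cin r)$ for some $\beta_{rr'}\ge0$. Any $K\ge\max\{1,\max_r\sum_{r'}\beta_{rr'}\}$ will do.

(b) Pass to a subsequence along which all the $g_r(u_n)$ and $\ip{u_n}{c^r}$ have limits in $[-\infty,\infty]$, and let $A:=\{r:\lim_ng_r(u_n)<\infty\}$. If the claim fails, then $\ip{u_n}{c^r}$ is bounded below for every $r\in A$, and by (a) it is also bounded above. Hence the orthogonal projection of $u_n$ onto $V:=\operatorname{span}\{c^r:r\in A\}$ is bounded.

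Let $w_n$ be the projection of $u_n$ onto $V^\perp$. Since $u_n-w_n$ is bounded, for large $n$ we have $w_n\ne0$ and $g_r(w_n)>0$ for all $r\notin A$. Thus $\R_{w_n}\subseteq A$, and so $\ip{w_n}{c^r}=0$ for every $r\in\R_{w_n}$. This contradicts Definition~\ref{d:endo}.
\end{proof}

\subsection{Comparison with the lattice}

At a lattice point $x$ we replace $\log x$ by the vector $u=u(x,v)$ with coordinates
\[
u_i:=\log(x_i+v^{-1}).
\]
It is finite on the whole orthant, so the faces need no separate treatment. (A different volume dependent substitute for $\log x$ is used in \cite{ADE}.)

\begin{lemma}\label{l:lattice}
There is a constant $C$ such that for all $v\ge1$, $x\in(v^{-1}\mathbb N_0)^d$ and $r\in\R$, the following hold. If $r$ is enabled at $x$, then
\begin{gather}
(\kappa+1)^{-\kappa}\,k_r\,e^{\ip u{\cin r}}\le\Lambda_r^{(v)}(x)\le k_r\,e^{\ip u{\cin r}},\label{e:comp1}\\
v\big[U(x+v^{-1}c^r)-U(x)\big]\le\ip u{c^r}+C.\label{e:comp2}
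\end{gather}
If $r$ is not enabled at $x$, then
\begin{equation}\label{e:comp3}
e^{\ip u{\cin r}}\le\kappa\,v^{-1}(1+\|x\|)^{\kappa-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n_i:=vx_i\in\mathbb N_0$, and suppose that $r$ is enabled. Each factor $x_i-j/v$ in \eqref{e:gen} has $n_i\ge j+1$. Its ratio to $e^{u_i}$ is $(n_i-j)/(n_i+1)$, which lies in $[1/(j+2),1]$. There are at most $\kappa$ factors, and $j<\kappa$ in each, which gives \eqref{e:comp1}.

The left side of \eqref{e:comp2} equals
\[
\sum_i\int_0^{c_i^r}\log(x_i+s/v)\dd s=\ip u{c^r}+\sum_i\int_0^{c_i^r}\log\frac{n_i+s}{n_i+1}\dd s .
\]
Each integral on the right is finite for every integer $n_i\ge\max\{0,-c_i^r\}$, and tends to $0$ as $n_i\to\infty$. It is therefore bounded.

If $r$ is not enabled, then $n_i+1\le(\cin r)_i\le\kappa$ for some $i$. Now $e^{\ip u{\cin r}}$ is a product of at most $\kappa$ factors $x_l+v^{-1}\le1+\|x\|$, and one of them is $x_i+v^{-1}\le\kappa/v$. This gives \eqref{e:comp3}.
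\end{proof}

\subsection{Proof of Proposition~\ref{p:lyap}}

The function $U$ of \eqref{e:U} is continuous and has compact level sets. For any fixed $\rho$, if $\|x\|\le\rho$ and $v\ge1$, then
\[
\Lv U^v(x)\le v\sum_{r\text{ enabled}}\lambda_r(x)\,U^v(x+v^{-1}c^r)\le e^{bv}
\]
for some $b=b(\rho)$. It therefore suffices to find $\rho$ such that $\Lv U^v(x)\le0$ whenever $\|x\|>\rho$ and $v>(1+\|x\|)^\kappa$.

Suppose there is no such $\rho$. Then there is a sequence of pairs $(x,v)$, whose index we suppress, with
\[
\|x\|\to\infty,\qquad v>(1+\|x\|)^\kappa,\qquad\Lv U^v(x)>0 .
\]
Along it, $\|u\|\to\infty$ and $\theta:=1/U(x)\to0$. Set
\[
\mu:=\max_re^{\ip u{\cin r}},\qquad p_r:=\ip u{c^r}+C,
\]
so that $e^{\ip u{\cin r}}=\mu e^{-g_r(u)}$. Since $\Sp$ is not a siphon, some reaction has $\cin r=0$, and hence $\mu\ge1$. For enabled $r$, \eqref{e:comp2} and $1+s\le e^s$ give $U^v(x+v^{-1}c^r)\le U^v(x)e^{\theta p_r}$. Consequently,
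\begin{equation}\label{e:sum}
0<\frac{\Lv U^v(x)}{v\,\mu\,\theta\,U^v(x)}\le
\sum_{r\text{ enabled}}\frac{\Lambda_r^{(v)}(x)}{\mu}\cdot\frac{e^{\theta p_r}-1}{\theta}.
\end{equation}
We show that every term of this sum is bounded above, and that one of them tends to $-\infty$.

By convexity, $(e^{\theta p}-1)/\theta$ is non-decreasing in $\theta>0$ for each real $p$. Once $\theta\le1/K$, it is thus at most $Ke^{p/K}$. By \eqref{e:comp1} and Lemma~\ref{l:geom}(a), the $r$-th term is then at most
\[
k_re^{-g_r(u)}\cdot Ke^{g_r(u)+C/K}=k_rKe^{C/K}.
\]

Next, pass to the subsequence and the reaction $r_*$ of Lemma~\ref{l:geom}(b). As $\mu\ge1$ and $g_{r_*}(u)$ is bounded, $e^{\ip u{\cin{r_*}}}$ is bounded away from zero. The right side of \eqref{e:comp3} is at most $\kappa/(1+\|x\|)\to0$, so $r_*$ is eventually enabled. By \eqref{e:comp1}, $\Lambda_{r_*}^{(v)}(x)/\mu$ is then bounded away from zero. Moreover $p_{r_*}\to-\infty$, so for every fixed real $p$ we eventually have
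\[
\frac{e^{\theta p_{r_*}}-1}\theta\le\frac{e^{\theta p}-1}\theta\longrightarrow p .
\]
The $r_*$-th term therefore tends to $-\infty$, which contradicts \eqref{e:sum}. This proves \eqref{e:drift}.

Finally, an ASE network satisfies \eqref{e:nosiphon} for every $x_0$, so Theorem~\ref{t:ldp} applies to it. \qed

\end{document}
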